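\documentclass{amsart}
\usepackage{hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\A}{\mathcal{A}}

\title[Maximal metrics and unique continuation]{Maximal metrics for negative eigenvalues and unique continuation for the GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_g$ be the conformal Laplacian, or more generally the GJMS operator of order $2s<n$, on a closed manifold $(M^n,g)$. We prove, with no further hypothesis, that every negative eigenvalue of $P_g$ is maximized in $[g]$ by a generalized metric of unit volume. Each maximal conformal factor is Lipschitz, and its zero set has finite $(n-1)$-dimensional measure. The main step is strong unique continuation for the GJMS operators of all orders. This shows that the standing hypothesis of Humbert, Petrides and Premoselli always holds. For the conformal Laplacian on the products $H\times S^1$ of Gursky and P\'erez-Ayala, we find the exact range in which the product metric maximizes the second eigenvalue. Outside this range maximizers are not unique.
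\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Fix a closed connected Riemannian manifold $(M^n,g)$ and an integer $s$ with $1\le s<n/2$. We write $P_g$ for the operator of order $2s$ constructed by Graham, Jenne, Mason and Sparling \cite{GJMS}. It is self-adjoint, with leading part $(-\Delta_g)^s$. For $s=1$ it is the conformal Laplacian
\[
L_g=-\Delta_g+\tfrac{n-2}{4(n-1)}R_g ,
\]
and for $s=2$ it is the Paneitz operator. If $N=\frac{2n}{n-2s}$ and $g_u=u^{\frac{4}{n-2s}}g$, then
\begin{equation}\label{cov}
P_{g_u}\phi=u^{1-N}P_g(u\phi).
\end{equation}
Hence the eigenvalues $\lambda_1(u)\le\lambda_2(u)\le\cdots$ of $P_{g_u}$ are the min-max values of
\[
\mathcal R^u(\phi)=\frac{\int_M\phi\,P_g\phi\,dv_g}{\int_M\phi^2u^{N-2}\,dv_g},
\]
and the number $\nu=\nu([g])$ of negative ones does not depend on $u$; see \cite{CGJP}.

The min-max values make sense for all $u$ in
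\[
L^N_+=\{u\in L^N(M):u\ge0\}\setminus\{0\},
\]
as we recall in Section \ref{SetUp}. Let $L^N_{>0}$ be the subset of functions that are positive almost everywhere. When $\lambda_k(u)$ is finite, $E_k(u)$ denotes the space of weak solutions $\phi\in W^{s,2}(M)$ of $P_g\phi=\lambda_k(u)u^{N-2}\phi$. For $1\le k\le\nu$ we study
\[
F_k(u)=\lambda_k(u)\Big(\int_Mu^N\,dv_g\Big)^{\frac{2s}{n}},\qquad \Lambda_k=\sup_{u\in L^N_+}F_k(u).
\]

For $s=1$, the minimization of a positive second eigenvalue was studied by Ammann--Humbert \cite{AH} and El Sayed \cite{ElSayed}. The maximization of a negative one was introduced by Gursky and P\'erez-Ayala \cite{GP}. For $s=1$, $k=2$ and $\ker L_g=0$, they found a H\"older continuous maximizer in $L^N_{>0}$ whose square is a sum of squares of eigenfunctions. An analogue on manifolds with boundary appears in \cite{PA}.

The strongest result we know of is due to Humbert, Petrides and Premoselli \cite[Theorem 1.1]{HPP}. They obtain a H\"older continuous maximizer in $L^N_+$ for every $s$ and every $k\le\nu$, under the hypothesis
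\begin{equation}\label{UC}
\text{no nonzero element of $\ker P_g$ vanishes on a set of positive measure.}
\end{equation}
This is classical for $s=1$. They verify it for analytic and for locally conformally Einstein metrics, and leave it open in general for $s\ge2$. Our main result needs no such hypothesis, and it bounds the set on which a maximal metric degenerates.

\begin{theorem}\label{MainTheorem}
Let $1\le s<n/2$ and $1\le k\le\nu([g])$.
\begin{enumerate}[(i)]
\item $\Lambda_k$ is negative, is attained, and equals the supremum of $F_k$ over smooth positive functions. Every maximizing sequence with $\|u_i\|_{L^N}=1$ has a subsequence converging strongly in $L^N$ to a maximizer.
\end{enumerate}
Moreover, every maximizer $\bar u\in L^N_+$ has the following properties.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item There are linearly independent $\phi^1,\dots,\phi^m\in E_k(\bar u)$ such that
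\begin{equation}\label{sumsq}
\bar u^2=\sum_{\alpha=1}^m(\phi^\alpha)^2 .
\end{equation}
They are of class $C^{2s+1,\mu}$ whenever $0<\mu<1$ and $\mu\le N-2$. The function $\bar u$ is Lipschitz on $M$ and smooth on $\{\bar u>0\}$.
\item The set $\{\bar u=0\}$ is countably $\HH$-rectifiable and $\HH(\{\bar u=0\})<\infty$. In particular, $\bar u\in L^N_{>0}$.
\item $1\le m\le\dim E_k(\bar u)\le\nu-k+1$, and $\lambda_{k-1}(\bar u)<\lambda_k(\bar u)$ if $k\ge2$.
\end{enumerate}
\end{theorem}

The dichotomy found in \cite{GP} then holds in every order and for every negative eigenvalue.

\begin{corollary}\label{Dichotomy}
Let $\bar u$ and $\Phi=(\phi^1,\dots,\phi^m)$ be as in Theorem \ref{MainTheorem}.
\begin{enumerate}
\item If $m=1$, as is always the case for $k=\nu$, then $\bar u=|\phi^1|$ and
\[
P_g\phi^1=\lambda_k(\bar u)|\phi^1|^{N-2}\phi^1 .
\]
\item If $m>1$, the map $U=\Phi/\bar u:\{\bar u>0\}\to\mathbb S^{m-1}$ satisfies $P_{g_{\bar u}}U=\lambda_k(\bar u)U$. For $s=1$ it is a harmonic map with respect to $g_{\bar u}$.
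\end{enumerate}
\end{corollary}

Part (iii) and the multiplicity bound in part (iv) rest on the next theorem. We say that $\phi$ \emph{vanishes to infinite order} at $x$ if $\sup_{B(x,r)}|\phi|=O(r^d)$ as $r\to0$ for every $d$.

\begin{theorem}\label{UCTheorem}
Let $\Omega\subset M$ be open and connected. Let $\phi\in W^{2s,2}_{loc}(\Omega)$, $\phi\not\equiv0$, satisfy $|P_g\phi|\le K|\phi|$ a.e.\ for some constant $K$. Then $\phi$ does not vanish to infinite order at any point, and its zero set is countably $\HH$-rectifiable with locally finite $\HH$-measure. In particular, \eqref{UC} holds for every smooth metric and every $s<n/2$.
\end{theorem}

Finally we return to the case $s=1$, $k=2$, and ask whether maximizers are unique. The following manifolds were proposed in \cite{GP} as examples of the harmonic map alternative.

\begin{theorem}\label{IntroExample}
Let $s=1$ and $(M^n,g)=(H\times S^1,h+d\theta^2)$, with $S^1=\mathbb R/2\pi\mathbb Z$. Assume that $R_h$ is constant, that $a:=-\frac{n-2}{4(n-1)}R_h>1$, and that the first nonzero eigenvalue of $-\Delta_h$ exceeds $1$.
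\begin{enumerate}[(i)]
\item If $a\le\frac{3n-2}{4}$, the maximizers of $F_2$ are exactly the positive constants.
\item If $a>\frac{3n-2}{4}$, no maximizer of $F_2$ is invariant under all rotations of $S^1$. Thus $g$ is not maximal, and there is a circle of distinct maximizers of unit volume.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item By Theorem \ref{UCTheorem}, hypothesis \eqref{UC} can be deleted from all the results of \cite{HPP}, including those on positive eigenvalues. For instance, by \cite[Theorem 1.2]{HPP}, every positive eigenvalue of $P_g$ has a positive infimum over the unit volume metrics of $[g]$.

\item Under \eqref{UC}, the paper \cite{HPP} also gives an Euler equation, the strict monotonicity of $\Lambda_k$ in $k$, and simplicity for $k=\nu$. Parts (ii) and (iv) should be compared with these results. The proofs below do not use them.

\item Lipschitz regularity and the dimension $n-1$ are both optimal; see Remark \ref{Sharp}.

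\item Theorem \ref{IntroExample} corrects Theorem 1.3 of \cite{GP} (we refer to the arXiv version), which asserts that $g$ is maximal for all $a>1$. Shrinking $h$ preserves the hypotheses and makes $a$ arbitrarily large, so case (ii) occurs. The argument in \cite[Section 7]{GP} uses that a plane on which $\max\mathcal R^u=\lambda_2(u)$ lies in $E_1(u)\oplus E_2(u)$, and this is not true in general. Part (i) recovers their conclusion in the range where it holds.
\end{enumerate}

\medskip

Unique continuation can fail for elliptic operators of higher order with smooth coefficients \cite{Plis}. For powers and products of second order operators it is obtained by iterating a Carleman estimate, a method going back to Protter \cite{Protter}; see \cite{CK,LNW} for strong unique continuation. The iteration absorbs perturbations of order up to $3s/2$. The difference $P_g-(-\Delta_g)^s$ has order $2s-2$, which is in this range only for $s\le4$. We also iterate, but along the recursion that defines $P_g$ in the ambient space. Each step gains $3/2$ derivatives, and every second order error term reaches back at least two steps. The errors can therefore be absorbed for all $s$.

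The paper is organized as follows. Section \ref{SetUp} expresses $\lambda_k(u)$ through a Morse index and records the recursion. In Section \ref{Variation} we construct maximizers and derive the Euler equation; no regularization is needed. Section \ref{Estimates} contains the Carleman estimate. In Section \ref{Limit} we study zero sets by rescaling, and prove Theorems \ref{UCTheorem} and \ref{MainTheorem} and Corollary \ref{Dichotomy}. Theorem \ref{IntroExample} is proved in Section \ref{Example}.

\section{Preliminaries}\label{SetUp}

We write $P=P_g$ and $\Delta=\Delta_g$, and omit $dv_g$ from integrals. Set
\[
p=\frac n{2s}=\frac N{N-2}.
\]
The conjugate exponent of $p$ is $N/2$, and $W^{s,2}\subset L^N$. So for $\beta\in L^p$ the quadratic form
\[
Q_\beta(\phi)=\int_M\phi\,P\phi+\int_M\beta\phi^2
\]
is bounded on $W^{s,2}$. Splitting $\beta$ into a bounded part and a part that is small in $L^p$ gives
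\[
\int_M|\beta|\phi^2\le\epsilon\|\phi\|^2_{W^{s,2}}+C_\epsilon\|\phi\|_{L^2}^2 .
\]
By G\aa rding's inequality, $P+\beta$ is bounded below and has discrete spectrum. Its negative, null and positive spectral subspaces give a $Q_\beta$-orthogonal splitting
\[
W^{s,2}=E^-_\beta\oplus E^0_\beta\oplus E^+_\beta .
\]
The first two summands are finite dimensional, and $Q_\beta\ge c\|\cdot\|^2_{W^{s,2}}$ on the third for some $c>0$. The number $\ind(\beta):=\dim E^-_\beta$ is the largest dimension of a subspace on which $Q_\beta$ is negative definite. In particular $\ind(0)=\nu$.

For $u\in L^N_+$, let $Gr^u_k$ be the set of $k$-dimensional subspaces of $W^{s,2}$ on which $\int\phi^2u^{N-2}$ is positive definite. Following \cite{AH,GP}, define
\[
\lambda_k(u)=\inf_{\Sigma\in Gr_k^u}\ \max_{\phi\in\Sigma\setminus\{0\}}\mathcal R^u(\phi)\in[-\infty,\infty).
\]

\begin{lemma}\label{IndexLemma}
Let $u\in L^N_+$ and $t>0$. Then $\lambda_k(u)<-t$ if and only if $\ind(tu^{N-2})\ge k$. In particular, $\lambda_k(u)<0$ for $k\le\nu$.
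\end{lemma}

\begin{proof}
For $\Sigma\in Gr^u_k$ we have $\max_\Sigma\mathcal R^u<-t$ exactly when $Q_{tu^{N-2}}$ is negative definite on $\Sigma$. Negative definiteness is an open condition. It therefore suffices to approximate an arbitrary $k$-dimensional subspace $\langle\phi_1,\dots,\phi_k\rangle$ by elements of $Gr_k^u$.

Choose smooth $\psi_1,\dots,\psi_k$ that are independent in the infinite dimensional space $L^2(u^{N-2}dv_g)$. The Gram determinant of the functions $\phi_i+\epsilon\psi_i$ in this space is a polynomial in $\epsilon$ whose coefficient of $\epsilon^{2k}$ is nonzero. So it does not vanish for small $\epsilon>0$, as required.

The last assertion holds because $Q_{tu^{N-2}}$ is negative definite on $E^-_0$ for small $t$.
\end{proof}

The proof of Theorem \ref{UCTheorem} uses the following consequence of the construction of $P$.

\begin{lemma}\label{Recursion}
There are differential operators $D_0=\mathrm{Id},D_1,\dots,D_s=(-1)^sP$, smooth functions $b_j$, and differential operators $A_{ji}$ of order at most two with smooth coefficients, such that
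\begin{equation}\label{rec}
D_{j+1}=(\Delta+b_j)D_j+\sum_{i<j}A_{ji}D_i,\qquad 0\le j\le s-1.
\end{equation}
\end{lemma}

\begin{proof}
We recall the construction in \cite[Sections 2 and 3]{GJMS}. The ambient metric has the form $\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$, where $g_\rho$ is a smooth family of metrics on $M$ with $g_0=g$. Let primes denote $\partial_\rho$, and put $\kappa=\operatorname{tr}_{g_\rho}g_\rho'$. For $\psi=\psi(x,\rho)$ one has $\Delta_{\tilde g}(t^{s-n/2}\psi)=t^{s-n/2-2}\mathcal D\psi$, where
\[
\mathcal D\psi=-2\rho\psi''+(2s-2-\rho\kappa)\psi'+\Delta_{g_\rho}\psi+\tfrac{2s-n}{4}\kappa\psi .
\]
Given $\phi$, one chooses $\psi=\sum_{j=0}^{s-1}\rho^j\psi_j$ with $\psi_0=\phi$ and $\mathcal D\psi=O(\rho^{s-1})$. The coefficient of $\rho^{s-1}$ in $\mathcal D\psi$ is then a fixed nonzero multiple of $P\phi$.

Expand $\Delta_{g_\rho}$ and $\kappa$ in powers of $\rho$. For $j\le s-1$ the coefficient of $\rho^j$ in $\mathcal D\psi$ has the form
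\[
c_j\psi_{j+1}+(\Delta+b_j)\psi_j+\sum_{i<j}\tilde A_{ji}\psi_i,\qquad c_j=2(j+1)(s-1-j),
\]
with $\tilde A_{ji}$ of order at most two. Here $c_j\ne0$ for $j\le s-2$, while $c_{s-1}=0$. Put $D_j\phi=(-c_0)\cdots(-c_{j-1})\psi_j$ for $j\le s-1$, and $A_{ji}=(-c_i)\cdots(-c_{j-1})\tilde A_{ji}$. Then \eqref{rec} holds for $j\le s-2$. For $j=s-1$ its right side is a constant multiple of $P$ with leading part $\Delta^s$, so it equals $(-1)^sP$.
\end{proof}

\section{Existence and First Variation}\label{Variation}

Fix $1\le k\le\nu$ and define
\[
\A_k=\{\beta\in L^p:\ind(\beta)\le k-1\},\qquad d_k=\inf_{\beta\in\A_k}\|\beta\|_{L^p}.
\]
We call $\beta\in\A_k$ a \emph{minimal potential} if $\|\beta\|_{L^p}=d_k$. Trading a weighted eigenvalue for the index of a Schr\"odinger operator is a familiar device; see \cite{GNS}, and \cite{HPP2} for the positive eigenvalues of $L_g$. For negative eigenvalues it has the advantage that the constraint is weakly closed.

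\begin{proposition}\label{Existence}
We have $0<d_k<\infty$. Every minimizing sequence in $\A_k$ has a subsequence converging strongly in $L^p$ to a minimal potential. Minimal potentials are nonnegative.
\end{proposition}

\begin{proof}
The set $\A_k$ contains all large constants. Let $\beta_i$ be minimizing, and pass to a subsequence with weak limit $\beta$. For $\phi,\psi\in W^{s,2}$ we have $\phi\psi\in L^{N/2}$. Hence $Q_{\beta_i}\to Q_\beta$ on each finite dimensional subspace. If $Q_\beta$ were negative definite on a subspace of dimension $k$, the same would hold for $Q_{\beta_i}$ with $i$ large. So $\beta\in\A_k$.

By lower semicontinuity $\|\beta\|_{L^p}=d_k$, and the convergence is strong because $L^p$ is uniformly convex. Since $0\notin\A_k$, we get $d_k>0$. Finally, $\beta\in\A_k$ implies $\max(\beta,0)\in\A_k$, so minimal potentials are nonnegative.
\end{proof}

\begin{corollary}\label{Dictionary}
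We have $\Lambda_k=-d_k$. A function $\bar u\in L^N_+$ is a maximizer of $F_k$ with $\lambda_k(\bar u)=-1$ if and only if $\bar u^{N-2}$ is a minimal potential.
\end{corollary}

\begin{proof}
By Lemma \ref{IndexLemma}, if $\lambda_k(u)$ is finite then
\begin{equation}\label{betau}
\beta_u:=|\lambda_k(u)|\,u^{N-2}\in\A_k,\qquad\|\beta_u\|_{L^p}=-F_k(u).
\end{equation}
Thus $F_k\le-d_k$. The same lemma shows that
\begin{equation}\label{converse}
u^{N-2}\in\A_k\quad\Longrightarrow\quad F_k(u)\ge-\|u^{N-2}\|_{L^p}.
\end{equation}
So if $u^{N-2}$ is minimal, then $F_k(u)=-d_k$ and $\lambda_k(u)=-1$. The other direction follows from \eqref{betau}.
\end{proof}

As in \cite{GP,HPP}, the Euler equation comes from a separation argument. We run it on subspaces of the kernel, which will also give the spectral gap.

\begin{proposition}\label{Euler}
Let $\beta$ be a minimal potential. Let $E\subset E^0_\beta$ be a subspace whose codimension in $E^0_\beta$ is at most $k-1-\ind(\beta)$. Then
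\[
\beta^{p-1}=\sum_{\alpha=1}^m(\phi^\alpha)^2
\]
for some linearly independent $\phi^1,\dots,\phi^m\in E$, with $m\ge1$.
\end{proposition}

\begin{proof}
Let $\{\psi_i\}$ be an $L^2$-orthonormal basis of $E$. Let $\mathcal C\subset L^{N/2}$ be the convex cone of functions $\sum a_{ij}\psi_i\psi_j$ with $(a_{ij})$ symmetric and positive semidefinite; if $E=0$, then $\mathcal C=\{0\}$. The integral of such a function is the trace of $(a_{ij})$, so $\mathcal C$ is closed. Since $\beta\neq0$ and $(a_{ij})$ can be diagonalized, it suffices to show that $\beta^{p-1}\in\mathcal C$.

Suppose not. By the Hahn--Banach theorem there is $f\in L^p$ with $\int f\beta^{p-1}<0$ and $\int f\phi^2\ge0$ for all $\phi\in E$. After adding a small positive constant to $f$, we may assume that $\int f\phi^2$ is positive definite on $E$. For $\phi\in E$, $\psi\in E^+_\beta$ and $t>0$ we then have, with $W^{s,2}$-norms,
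\[
Q_{\beta+tf}(\phi+\psi)\ge c\|\psi\|^2+t\big(c\|\phi\|^2-C\|\phi\|\|\psi\|-C\|\psi\|^2\big).
\]
For small $t$ the right side is nonnegative. The space $E\oplus E^+_\beta$ has codimension at most $k-1$, so $\beta+tf\in\A_k$. But the derivative of $\|\beta+tf\|_{L^p}^p$ at $t=0$ is $p\int f\beta^{p-1}<0$. This contradicts minimality.
\end{proof}

The next lemma is proved by the usual argument of Brezis--Kato type \cite{BK}.

\begin{lemma}\label{Integrability}
If $\beta\in L^p$, then $E^0_\beta\subset L^r$ for every $r<\infty$.
\end{lemma}

\begin{proof}
Choose a constant $A$ such that $G=(P+A)^{-1}$ exists. It maps $L^q$ boundedly to $W^{2s,q}$ for $1<q<\infty$. Suppose $\phi\in E^0_\beta\cap L^r$ with $N\le r<\infty$. Let $r\le\tilde r<\infty$ satisfy $1/\tilde r\ge1/r-2s/n$.

Write $\beta=\beta_1+\beta_2$ with $\beta_2$ bounded and $\|\beta_1\|_{L^p}\le\epsilon$, and set $Tf=G(\beta_1f)$. By the H\"older and Sobolev inequalities, $T$ has norm at most $C_\ell\,\epsilon$ on $L^\ell$ for $N\le\ell<\infty$. For small $\epsilon$, the operator $\mathrm{Id}+T$ is therefore invertible on both $L^r$ and $L^{\tilde r}$. Since
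\[
(\mathrm{Id}+T)\phi=G\big((A-\beta_2)\phi\big)\in W^{2s,r}\subset L^{\tilde r},
\]
it follows that $\phi\in L^{\tilde r}$. Now start from $r=N$ and iterate.
\end{proof}

\section{Estimates}\label{Estimates}

Fix $x_0\in M$ and a small ball $B_\delta$ in normal coordinates centered at $x_0$. In this section $\|\cdot\|$ is the $L^2$-norm, and constants do not depend on $\tau$.

We use the Carleman estimate of Escauriaza--Vessella \cite{EV}, in the form proved by Naki\'c, Rose and Tautenhahn \cite[Theorem 1.1]{NRT}. It holds for second order elliptic operators with real symmetric Lipschitz leading coefficients and bounded lower order coefficients. For $\Delta$, with their parameter $\alpha$ equal to $\tau-\frac12$, it reads as follows. For a sufficiently large constant $\mu_0$, let
\[
w(x)=\frac{|x|}{\delta}\exp\Big(-\int_0^{|x|/\delta}\frac{1-e^{-\mu_0t}}{t}\,dt\Big).
\]
Then for all large $\tau$ and all $f\in C_c^\infty(B_\delta\setminus\{0\})$,
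\begin{equation}\label{C1}
\tau^{3/2}\|w^{-\tau}f\|+\tau^{1/2}\|w^{1-\tau}\nabla f\|\le C\|w^{3/2-\tau}\Delta f\|.
\end{equation}
The weight $w$ is increasing in $|x|$ and comparable to $|x|$. It satisfies $w\le1$, $|\nabla w|\le C$ and $|\nabla^2w|\le C/w$.

Apply the elliptic estimate $\|\nabla^2\psi\|\le C(\|\Delta\psi\|+\|\psi\|)$ to $\psi=w^{2-\tau}f$. This gives
\[
\|w^{2-\tau}\nabla^2f\|\le C\big(\|w^{2-\tau}\Delta f\|+\tau\|w^{1-\tau}\nabla f\|+\tau^2\|w^{-\tau}f\|\big).
\]
Combining this with \eqref{C1}, we find that every operator $A$ of order at most two with bounded coefficients satisfies
\begin{equation}\label{C2}
\|w^{2-\tau}Af\|\le C_A\,\tau^{1/2}\|w^{3/2-\tau}\Delta f\|.
\end{equation}

\begin{proposition}\label{Carleman}
For all large $\tau$ and all $v\in W^{2s,2}$ with compact support in $B_\delta\setminus\{0\}$,
\begin{equation}\label{C3}
\tau^{3s/2}\|w^{-\tau}v\|\le C\|w^{3s/2-\tau}Pv\|.
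\end{equation}
\end{proposition}

\begin{proof}
By density we may take $v$ smooth. Let $v_j=D_jv$, with $D_j$ as in Lemma \ref{Recursion}. Put $\omega=(w/\tau)^{3/2}$ and
\[
Y_j=\|\omega^jw^{-\tau}v_j\|\quad(0\le j\le s),\qquad X_j=\|\omega^{j+1}w^{-\tau}\Delta v_j\|\quad(0\le j<s).
\]
Apply \eqref{C1} and \eqref{C2} to $v_i$, with $\tau-3i/2$ in place of $\tau$. For $\tau$ large this gives
\begin{equation}\label{C4}
Y_i\le CX_i,\qquad\|\omega^{i+4/3}w^{-\tau}A_{ji}v_i\|\le CX_i .
\end{equation}
By \eqref{rec},
\[
\Delta v_j=v_{j+1}-b_jv_j-\sum_{i<j}A_{ji}v_i .
\]
We multiply this identity by $\omega^{j+1}w^{-\tau}$ and take norms. Since $\omega^{2/3}\le1/\tau$, we have $\omega^{j+1}\le\tau^{-1}\omega^j$, and for $i<j$ we have $\omega^{j+1}\le\omega^{i+2}\le\tau^{-1}\omega^{i+4/3}$. Hence \eqref{C4} yields
\begin{equation}\label{C5}
X_j\le Y_{j+1}+\frac C\tau\sum_{i\le j}X_i,\qquad 0\le j<s .
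\end{equation}

We claim that $X_j\le2Y_{j+1}$ for $\tau$ large. Suppose this is known for all $i<j$. Then $X_i\le2Y_{i+1}\le CX_{i+1}$ for these $i$, so the sum in \eqref{C5} is at most $CX_j$. For large $\tau$ the last term of \eqref{C5} is then at most $X_j/2$, and the claim follows by induction.

Consequently $Y_j\le CY_{j+1}$ for all $j<s$. Thus $Y_0\le CY_s$, which is \eqref{C3}.
\end{proof}

Now let $\phi$ be as in Theorem \ref{UCTheorem}. Then $P\phi=V\phi$ with $|V|\le K$. By elliptic regularity $\phi\in W^{2s,q}_{loc}$ for all $q<\infty$, so $\phi\in C^{2s-1}$. In a chart contained in $\Omega$, put $\phi_{x,r}(y)=\phi(x+ry)$. The interior estimates for the rescaled equation give
\begin{equation}\label{interior}
\|\phi_{x,r}\|_{W^{2s,q}(B_{R'})}\le C\sup_{B_R}|\phi_{x,r}|\qquad(R'<R,\ 1<q<\infty),
\end{equation}
with $C$ uniform for $x$ in a compact set and $r$ small.

\begin{corollary}\label{Flat}
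If $\phi$ vanishes to infinite order at $x_0\in\Omega$, then $\phi=0$ near $x_0$.
\end{corollary}

\begin{proof}
Take $B_\delta\subset\Omega$, and $\chi\in C_c^\infty(B_\delta)$ equal to $1$ on $B_{\delta/2}$. By \eqref{interior}, $\|\phi\|_{W^{2s,2}(B_r)}=O(r^d)$ for every $d$. For fixed $\tau$ we may therefore cut off $\chi\phi$ at distance $\epsilon$ from the origin, apply \eqref{C3}, and let $\epsilon\to0$. So \eqref{C3} holds for $v=\chi\phi$, with both sides finite. It gives
\[
(\tau^{3s/2}-CK)\|w^{-\tau}\chi\phi\|\le C\|w^{-\tau}[P,\chi]\phi\|.
\]
Let $w_0$ be the value of $w$ on $\partial B_{\delta/2}$. Then $w\le w_0$ on $B_{\delta/2}$, and $w\ge w_0$ on the support of $[P,\chi]\phi$. Hence
\[
(\tau^{3s/2}-CK)\|\phi\|_{L^2(B_{\delta/2})}\le C\|[P,\chi]\phi\|,
\]
and we let $\tau\to\infty$.
\end{proof}

\section{Taking the limit $r\to0$}\label{Limit}

To bound the zero set we adapt the covering scheme of Hardt--Simon \cite{HS} to order $2s$. The treatment of points of high vanishing order follows \cite{CF,Han}, and zeros are counted along lines as in \cite{Bar}.

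Let $\phi$ be as in Theorem \ref{UCTheorem}. Fix a chart in $\Omega$ and a closed ball $U_0$ in it, centered at a point $x_0$. All balls are now Euclidean, and we write
\[
S(x,r)=\sup_{B(x,r)}|\phi|.
\]
A \emph{model solution} is a solution of $\Delta_x^sv=0$ for some $x\in U_0$, where $\Delta_x=g^{ab}(x)\partial_a\partial_b$ has constant coefficients. Model solutions are real analytic and satisfy interior estimates that are uniform in $x$.

Suppose $x_i\in U_0$, $r_i\to0$, and $v_i$ are constant multiples of $\phi_{x_i,r_i}$ that are uniformly bounded on $B_R$. The lower order coefficients of the rescaled equations tend to zero. So, by \eqref{interior}, a subsequence of $v_i$ converges in $C^{2s-1}_{loc}(B_R)$ to a model solution.

\begin{lemma}\label{Doubling}
Suppose $\phi$ does not vanish to infinite order at $x_0$. Then there are a closed ball $U\subset U_0$ centered at $x_0$ and constants $D,\bar r>0$ such that
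\begin{equation}\label{doubling}
0<S(x,2r)\le D\,S(x,r)\qquad\text{for }x\in U,\ 0<r\le\bar r .
\end{equation}
In particular, $\phi$ does not vanish to infinite order at any point of $U$.
\end{lemma}

\begin{proof}
Choose an integer $d\ge1$ such that $S(x_0,r)$ is not $O(r^d)$. For $0<\vartheta<1/2$ put $\Gamma=\vartheta^{-d-1/2}$.

Let $v$ be a model solution on $B_1$ with $\sup_{B_1}|v|\le\Gamma$ and $\sup_{B_\vartheta}|v|=1$. Let $T$ be its Taylor polynomial of degree $d$ at $0$. Then $|v-T|\le C\Gamma|y|^{d+1}$ on $B_{1/2}$. For small $\vartheta$ this gives $\sup_{B_\vartheta}|T|\ge1-C\vartheta^{1/2}\ge1/2$. As $T$ has degree at most $d$, we get $\sup_{B_{\vartheta^2}}|T|\ge c\vartheta^d$. Here $c$ and $C$ do not depend on $v$ or $\vartheta$. We can therefore fix $\vartheta$ so small that every such $v$ satisfies
\begin{equation}\label{model}
\sup_{B_{\vartheta^2}}|v|\ge c\vartheta^d-C\vartheta^{d+3/2}>\Gamma^{-1}.
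\end{equation}

Next, there is $r_0>0$ such that for $x\in U_0$ and $r\le r_0$,
\begin{equation}\label{step}
S(x,r)<\Gamma S(x,\vartheta r)\quad\Longrightarrow\quad S(x,\vartheta r)<\Gamma S(x,\vartheta^2r).
\end{equation}
Indeed, if this failed for $x_i\in U_0$ and $r_i\to0$, then a subsequence of $\phi_{x_i,r_i}/S(x_i,\vartheta r_i)$ would converge to a model solution violating \eqref{model}.

The hypothesis of \eqref{step} holds at $x=x_0$ for some radius $r_*\le r_0$, since otherwise $S(x_0,r)=O(r^{d+1/2})$. By continuity it holds with $r=r_*$ for all $x$ in a ball $U$ around $x_0$. Iterating \eqref{step}, we get $S(x,\vartheta^jr_*)<\Gamma S(x,\vartheta^{j+1}r_*)$ for all $x\in U$ and $j\ge0$. Since $S$ is monotone in $r$, this gives \eqref{doubling} with $D=\Gamma^2$ and $\bar r=\vartheta r_*$.
\end{proof}

\begin{lemma}\label{Covering}
Let $U$ be as in Lemma \ref{Doubling}, and let $Z=U\cap\phi^{-1}(0)$. There are $C,\hat r>0$ with the following property. For $x\in Z$ and $r\le\hat r$ there are finitely many balls $B(z_l,\rho_l)$, with $z_l\in Z$ and $\sum_l\rho_l^{n-1}\le\frac12r^{n-1}$, such that the set
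\begin{equation}\label{good}
\big(Z\cap B(x,r)\big)\setminus\bigcup_lB(z_l,\rho_l)
\end{equation}
lies in finitely many $C^1$ hypersurfaces and has $\HH$-measure at most $Cr^{n-1}$.
\end{lemma}

\begin{proof}
Otherwise the conclusion fails, with $C=i$, for some $x_i\in Z$ and $r_i\to0$. By \eqref{doubling}, we may assume that $v_i=\phi_{x_i,r_i}/S(x_i,r_i)$ converges in $C^{2s-1}_{loc}(B_2)$ to a model solution $v$, say $\Delta_x^sv=0$, with $\sup_{B_1}|v|=1$. By analyticity $v$ has finite vanishing order $d(y)\ge0$ at each point $y$. Let $T_y$ be the homogeneous Taylor term of degree $d(y)$ at $y$. It satisfies $\Delta_x^sT_y=0$. Consider the compact set
\[
\Sigma=\{y\in\overline B_1:d(y)\ge2s\}.
\]

\emph{Step 1: $\HH(\Sigma)=0$.} Let $y\in\Sigma$ and $d=d(y)$. Suppose all the linear forms $\partial^\gamma T_y$, $|\gamma|=d-1$, were multiples of one form $\ell\ne0$. Then $\partial_eT_y=0$ for $e\in\ker\ell$, so $T_y$ would be a multiple of $\ell^d$. This is impossible, because $\Delta_x^s(\ell^d)\ne0$ for $d\ge2s$.

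Hence two derivatives of $v$ of order $d-1$ have independent gradients at $y$. Both vanish on the set $\{d(\cdot)=d\}$, so near $y$ this set lies in a submanifold of codimension two. Thus $\Sigma$ is covered by countably many such submanifolds.

\emph{Step 2: points outside $\Sigma$.} Let $y\in\overline B_1\setminus\Sigma$ and $d=d(y)\le2s-1$. If $d=0$, then for large $i$ the function $v_i$ has no zeros in a fixed ball $B'$ around $y$. If $d\ge1$, choose a basis of unit vectors $e_1,\dots,e_n$ with $T_y(e_a)\ne0$ for all $a$. By the $C^{2s-1}$ convergence, there is a ball $B'$ around $y$ on which no $\partial_{e_a}^dv_i$ vanishes for large $i$. The set $B'\cap v_i^{-1}(0)$ is then contained in the union of the $C^1$ hypersurfaces
\[
\{\partial_{e_1}^jv_i=0,\ \partial_{e_1}^{j+1}v_i\ne0\},\qquad0\le j<d .
\]
By Rolle's theorem it meets each line parallel to $e_a$ in at most $d$ points. Let $\mathbf n$ be its unit normal, which is defined almost everywhere. The area formula for the projection onto $e_a^\perp$ bounds the integral of $|\mathbf n\cdot e_a|$ over this set, uniformly in $i$. Since $\sum_a|\mathbf n\cdot e_a|\ge c>0$, the measures $\HH(B'\cap v_i^{-1}(0))$ are bounded uniformly for large $i$.

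\emph{Step 3: conclusion.} By Step 1, we can cover $\Sigma$ by finitely many open balls whose radii $t_l$ satisfy $\sum(2t_l)^{n-1}\le\frac12$. The rest of $\overline B_1$ is compact, so finitely many balls $B'$ from Step 2 cover it. For each $i$, discard the balls of the first family that miss $(Z-x_i)/r_i$. Replace each of the others by a ball of twice the radius that contains it and is centered on this set. After scaling back, the conclusion of the lemma holds at $(x_i,r_i)$ for large $i$, with $C$ independent of $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UCTheorem}]
The set where $\phi$ vanishes to infinite order is open by Corollary \ref{Flat}. Its complement is open by Lemma \ref{Doubling}. Since $\Omega$ is connected and $\phi\not\equiv0$, the first set is empty.

Lemma \ref{Covering} therefore applies near every zero $x_0$ of $\phi$. Apply it to $B(x_0,\hat r)$, then to each of the balls it produces, and so on. The radii of the balls of generation $j$ satisfy $\sum\rho^{n-1}\le2^{-j}\hat r^{n-1}$. Hence the sets \eqref{good} of all generations have total measure at most $2C\hat r^{n-1}$, and they lie in countably many $C^1$ hypersurfaces. The remainder of $Z\cap B(x_0,\hat r)$ is covered by the balls of generation $j$ for every $j$, so it is $\HH$-null.
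\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
By Proposition \ref{Existence} and Corollary \ref{Dictionary}, $\Lambda_k=-d_k$ is negative and attained. Let $u_i$ be a maximizing sequence with $\|u_i\|_{L^N}=1$. Then $|\lambda_k(u_i)|\to d_k$, and the potentials $\beta_{u_i}$ of \eqref{betau} are minimizing. Along a subsequence they converge in $L^p$ and a.e.\ to a minimal potential $\beta$. So $u_i$ converges a.e.\ to the maximizer $(\beta/d_k)^{1/(N-2)}$. This function has unit $L^N$-norm, and hence the convergence is strong in $L^N$.

Now let $\bar u$ be any maximizer. We scale it so that $\lambda_k(\bar u)=-1$. Then $\beta=\bar u^{N-2}$ is a minimal potential, $E_k(\bar u)=E^0_\beta$, and $\beta^{p-1}=\bar u^2$. Proposition \ref{Euler} with $E=E^0_\beta$ gives \eqref{sumsq}. That is, $\bar u=|\Phi|$, where $\Phi=(\phi^1,\dots,\phi^m)$ satisfies
\begin{equation}\label{system}
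P\Phi=-|\Phi|^{N-2}\Phi .
\end{equation}
By Lemma \ref{Integrability}, the elements of $E^0_\beta$, and hence also $\beta$, lie in $L^r$ for all $r<\infty$. Thus $E^0_\beta\subset W^{2s,r}$ for all $r<\infty$, and so $E^0_\beta\subset C^{1,\mu}$ for all $\mu<1$. In particular $\bar u$ is Lipschitz. If also $\mu\le N-2$, the right side of \eqref{system} is $C^{1,\mu}$, and Schauder theory gives $\Phi\in C^{2s+1,\mu}$. Where $\Phi\ne0$ the nonlinearity is smooth, and therefore so is $\Phi$. This proves (ii).

Since $\beta$ is continuous, it is a uniform limit of smooth functions $\beta_i>\beta$. These are positive and belong to $\A_k$. By \eqref{converse}, $F_k(\beta_i^{1/(N-2)})\to\Lambda_k$, which completes the proof of (i).

Part (iii) follows from Theorem \ref{UCTheorem} applied to $\phi^1$, because $\beta$ is bounded and $\{\bar u=0\}\subset\{\phi^1=0\}$.

For (iv), suppose $\ind(\beta)\le k-2$, and pick $x$ with $\bar u(x)>0$. Proposition \ref{Euler} applies to $E=\{\phi\in E^0_\beta:\phi(x)=0\}$ and gives $\bar u(x)=0$, a contradiction. So $\ind(\beta)=k-1$. If $k\ge2$, Lemma \ref{IndexLemma} then gives $\lambda_{k-1}(\bar u)<-1$. Finally, $\beta>0$ a.e.\ by (iii). Every nonzero $\phi\in E^-_\beta\oplus E^0_\beta$ therefore satisfies
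\[
Q_0(\phi)=Q_\beta(\phi)-\int_M\beta\phi^2<0 .
\]
It follows that $k-1+\dim E^0_\beta\le\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Dichotomy}]
The first case follows from parts (ii) and (iv) of the theorem. In the second case, the equation for $U$ is \eqref{cov} on the open set $\{\bar u>0\}$. For $s=1$ it says that $\Delta_{g_{\bar u}}U$ is parallel to $U$, which is the harmonic map equation for maps into a sphere.
\end{proof}

\begin{remark}\label{Sharp}
Let $s=1$ and $k=\nu\ge2$, so that $\bar u=|\phi^1|$. Since $\ind(\beta)\ge1$, the function $\phi^1$ is orthogonal to the positive first eigenfunction of $L_g+\beta$, and so it changes sign. Take a ball in $\{\phi^1>0\}$ that touches the zero set. By Hopf's lemma, $\nabla\phi^1\ne0$ at the point of contact. Hence $\bar u\notin C^1(M)$ and $\HH(\{\bar u=0\})>0$.
\end{remark}

\section{Example: $H\times S^1$}\label{Example}

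In this section $(M,g)$ is as in Theorem \ref{IntroExample}, so $P=-\Delta_g-a$ and $p=n/2$. We take $L^p$-norms with respect to probability measures, and set
\[
b=a-1,\qquad q=\frac1{p-1}=\frac2{n-2}.
\]
Then $\lambda_2(L_g)=-b$, so the constant $b$ belongs to $\A_2$. Also,
\begin{equation}\label{threshold}
a\le\frac{3n-2}4\iff2qb\le3\iff2qa\le3+2q .
\end{equation}

We first solve the problem on the circle. Let $\mathcal B$ be the set of $\gamma\in L^p(S^1)$ for which $-\partial_\theta^2-a+\gamma$ has at most one negative eigenvalue.

\begin{lemma}\label{Circle}
If \eqref{threshold} holds, the constant $b$ is the unique element of least norm in $\mathcal B$.
\end{lemma}

\begin{proof}
We have $b\in\mathcal B$, $0\notin\mathcal B$ and $W^{1,2}(S^1)\subset C^0(S^1)$. The proofs of Propositions \ref{Existence} and \ref{Euler} apply to $\mathcal B$ without change. So elements of least norm exist, and each has the form $\gamma=\sigma^q$, where $\sigma=|\Phi|^2$ and $\Phi\in C^2(S^1,\mathbb R^m)$ solves
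\[
\Phi''+W\Phi=0,\qquad W=a-\sigma^q .
\]
This equation has the first integral
\begin{equation}\label{energy}
|\Phi'|^2+G(\sigma)=e,\qquad G(\sigma)=a\sigma-\frac{\sigma^{q+1}}{q+1},
\end{equation}
with $e$ constant. Consequently
\begin{equation}\label{sigma}
\sigma''=2e-2G(\sigma)-2a\sigma+2\sigma^{q+1}.
\end{equation}
The right side is a $C^1$ function of $\sigma$. Differentiating, we get
\begin{equation}\label{third}
\sigma'''+\big((4+2q)W-2qa\big)\sigma'=0 .
\end{equation}

\noindent{\bf Case 1.} Suppose $\sigma$ is invariant under a nontrivial rotation. Then so is the first eigenfunction of $-\partial_\theta^2-W$, which is therefore orthogonal to $\cos\theta$ and $\sin\theta$. Since $\gamma\in\mathcal B$, the quadratic form of this operator is nonnegative on both functions. Adding the two inequalities shows that the mean of $\gamma$ is at least $b$. As $\|\gamma\|_{L^p}\le b$, we conclude that $\gamma\equiv b$.

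\medskip
\noindent{\bf Case 2.} Suppose $\sigma$ has least period $2\pi$. By uniqueness for \eqref{sigma}, $\sigma$ is symmetric about each of its critical points. After a rotation, $\sigma$ is therefore even, and $\sigma'$ vanishes exactly at $0$ and $\pi$.

We claim that $\Phi$ is not even. Otherwise $\Phi'(0)=\Phi'(\pi)=0$, so $G(\sigma(0))=G(\sigma(\pi))=e$. As $G$ is strictly concave, this gives $G(\sigma)>e$ on $(0,\pi)$, contradicting \eqref{energy}.

So some component of $\Phi$ has a nonzero odd part $y$. Since $W$ is even, $y''+Wy=0$ and $y(0)=y(\pi)=0$. In particular $\int_0^\pi Wy^2=\int_0^\pi(y')^2$. The function $\sigma'$ has one sign on $(0,\pi)$ and vanishes at the endpoints. By \eqref{third}, the first Dirichlet eigenvalue of $-\partial_\theta^2-(4+2q)W+2qa$ on $(0,\pi)$ is thus zero. Testing with $y$, and then using Wirtinger's inequality and \eqref{threshold}, we obtain
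\[
0\le2qa\int_0^\pi y^2-(3+2q)\int_0^\pi(y')^2\le(2qa-3-2q)\int_0^\pi y^2\le0 .
\]
Equality in Wirtinger's inequality forces $y$ to be a multiple of $\sin\theta$. Then $W\equiv1$ and $\sigma$ is constant. So Case 2 does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroExample}]
(i) Let $\beta\in\A_2$, and let $\gamma(\theta)$ be its mean over $H$. Restricting $Q_\beta$ to functions of $\theta$ shows that $\gamma\in\mathcal B$. By Jensen's inequality and Lemma \ref{Circle},
\[
\|\beta\|_{L^p}\ge\|\gamma\|_{L^p}\ge b,
\]
with equality throughout only if $\beta=\gamma=b$. Now apply Corollary \ref{Dictionary}.

(ii) Suppose $\beta\in\A_2$ does not depend on $\theta$, and let $\bar\beta$ be its mean. On the span of $\cos\theta$ and $\sin\theta$ we have $Q_\beta(\phi)=(\bar\beta-b)\int\phi^2$. Hence $\|\beta\|_{L^p}\ge\bar\beta\ge b$. It therefore suffices to find an element of $\A_2$ with norm less than $b$.

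Since $2qb>3$, we can choose $c$ with $\frac1{4qb}<c<\frac16$. Let
\[
\beta_\epsilon=b-\epsilon\cos\theta-\epsilon^2\big(c+\tfrac12\cos2\theta\big).
\]
For small $\epsilon>0$,
\[
\|\beta_\epsilon\|_{L^p}^p=b^p+pb^{p-1}\Big(\frac1{4qb}-c\Big)\epsilon^2+O(\epsilon^3)<b^p .
\]

It remains to check that $\beta_\epsilon\in\A_2$. We have $P+\beta_\epsilon=-\Delta_h+\mathcal L_\epsilon$, where
\[
\mathcal L_\epsilon=-\partial_\theta^2-1-\epsilon\cos\theta-\epsilon^2\big(c+\tfrac12\cos2\theta\big).
\]
The eigenvalues of $\mathcal L_0$ are $-1,0,0,3,3,\dots$. The operator $\mathcal L_\epsilon$ preserves parity. In each parity class $0$ is a simple eigenvalue of $\mathcal L_0$, so it perturbs analytically. To first order the perturbed eigenfunctions are
\[
\sin\theta+\tfrac\epsilon6\sin2\theta,\qquad\cos\theta+\epsilon\big(\tfrac16\cos2\theta-\tfrac12\big).
\]
When we apply $\mathcal L_\epsilon$ to these functions, the terms of order $\epsilon$ cancel. The coefficients of $\epsilon^2\sin\theta$ and $\epsilon^2\cos\theta$ are, respectively,
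\[
-\tfrac1{12}-c+\tfrac14\qquad\text{and}\qquad-\tfrac1{12}+\tfrac12-c-\tfrac14 .
\]
So both eigenvalues equal $(\frac16-c)\epsilon^2+O(\epsilon^3)$, which is positive. Thus $\mathcal L_\epsilon$ has exactly one negative eigenvalue, and it equals $-1+O(\epsilon)$. The first nonzero eigenvalue of $-\Delta_h$ exceeds $1$, so $\ind(\beta_\epsilon)=1$ for small $\epsilon$.

Hence no maximizer is independent of $\theta$. A continuous maximizer exists by Theorem \ref{MainTheorem}. Its stabilizer is a proper closed subgroup of $S^1$, so its orbit is a circle of maximizers.
\end{proof}

\begin{remark}
For $n=4$ the equation in Lemma \ref{Circle} is the cubic Ginzburg--Landau equation on a circle. In that case the value $a=5/2$ is the classical Eckhaus threshold for the mode $e^{i\theta}$; see \cite{TB}. For the Laplacian on flat tori, second order perturbations were used to disprove maximality by Karpukhin and by Narita; see \cite{Narita} and the references there.
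\end{remark}

\end{document}
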